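\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jxi}{\langle\xi\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{The Sharp Range of the Kato Smoothing Effect for Regularized Schr\"odinger Equations in Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aloui, Khenissi and Robbiano proved a Kato smoothing estimate for a damped Schr\"odinger equation outside an obstacle, under a geometric control condition and for Sobolev exponents $|\alpha|<1/2$. We show that their estimate holds exactly for $|\alpha|<2$. With weights that are constant near the obstacle we reach $|\alpha|<2k+1$, where $k\ge1$ is an order of compatibility of the damping with the boundary. This range is optimal outside a degenerate case. We also obtain the endpoint weight, allow contact of infinite order with the boundary, characterize the dampings for which smoothing holds, and prove estimates global in time for asymptotically flat operators.
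\end{abstract}

\tableofcontents

\section{Introduction and results}

We study the gain of half a derivative for a damped Schr\"odinger equation outside an obstacle. Our aim is to find at which levels of regularity, and for which dampings, this gain takes place. We first describe what is known.

Constantin and Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega \cite{Ve} discovered the Kato smoothing effect for the free equation. One form of it is
\[
\int_0^T\|\jx^{-s}e^{it\Delta}u_0\|_{H^{1/2}}^2\,dt\le C\|u_0\|_{L^2}^2,\qquad s>1/2,\quad \jx=(1+|x|^2)^{1/2}.
\]
When no ray is trapped, the effect persists for variable metrics (Doi \cite{D1,D2}), outside obstacles (Burq, G\'erard and Tzvetkov \cite{BGT}), and outside obstacles with potentials of quadratic growth (Robbiano and Zuily \cite{RZ}). Trapped rays destroy it \cite{D1,Bu}.

Aloui \cite{Al} proposed to restore smoothing by means of a damping $a(x)(-\Delta_D)^{1/2}a(x)$. Aloui, Khenissi and Robbiano \cite{AKR} showed that such a term gives back the full half derivative in the setting of \cite{RZ}, for data of regularity $\alpha\in(-1/2,1/2)$. They assume the exterior geometric control condition of \cite{AK}, and that rays have no contact of infinite order with the boundary.

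Two later works extend this result. Khenissi and Royer \cite{KR} proved an estimate global in time for $L^2$ data on $\R^d$, $d\ge3$, with a long range metric and no obstacle. Recently Aloui and Louriemmi \cite{AL} treated $0\le\alpha\le1$ for the Dirichlet Laplacian with a compactly supported cutoff as weight. They reach $\alpha\le 2$ when the normal derivatives of $a$ and of the cutoff vanish, and all $\alpha\ge0$ when both functions are constant near the boundary.

Three questions remain. What is the true range of $\alpha$? Is the control condition the right hypothesis? Can one take $T=\infty$ in the presence of an obstacle? We now fix the setting in which we address them.

Let $K\subset\R^d$ be compact and let $\Omega=\R^d\setminus K$ have a $C^\infty$ boundary. We denote by $P$ the Dirichlet realization in $L^2(\Omega)$ of
\[
-\dv(b(x)\nabla)+V(x).
\]
The real symmetric matrix $b$ and the real function $V$ are smooth on $\R^d$. With $p(x,\xi)=b(x)\xi\cdot\xi$, we assume
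\begin{equation}\label{hyp}
\begin{gathered}
p(x,\xi)\ge c|\xi|^2,\qquad |\partial^\beta b|\le C_\beta\jx^{-|\beta|},\qquad \nabla b=o(1/|x|),\\
|\partial^\beta V|\le C_\beta\jx^{2-|\beta|},\qquad V\ge1 .
\end{gathered}
\end{equation}
These are the hypotheses of \cite{AKR}, where $V\ge1$ is arranged by adding a constant. Put $\Lambda=P^{1/2}$. For $\sigma\ge0$ let $\cH^\sigma$ be the domain of $\Lambda^\sigma$ and $\cH^{-\sigma}$ its dual. We write $\|u\|_\sigma=\|\Lambda^\sigma u\|_{L^2(\Omega)}$, $\|u\|=\|u\|_0$ and $\cH^\infty=\bigcap_\sigma\cH^\sigma$.

Given a real function $a\in C_0^\infty(\overline\Omega)$, we consider
\begin{equation}\label{eq}
(D_t+P)u-ia\Lambda au=f\ \text{ in }(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0,
\end{equation}
where $D_t=-i\partial_t$. All estimates are stated for \emph{regular data}: $u_0\in\cH^\infty$, and $f\in C^\infty([0,T];\cH^\infty)$ vanishing for large $|x|$. They extend by density. The estimate of \cite{AKR} is
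\begin{equation}\label{akr}
\sup_{[0,T]}\|u(t)\|_\alpha^2+\int_0^T\|\jx^{-s}u\|_{\alpha+1/2}^2\,dt
\le C\Big(\|u_0\|_\alpha^2+\int_0^T\|\jx^{s}f\|_{\alpha-1/2}^2\,dt\Big).
\end{equation}

By a \emph{ray} we mean the projection to $\overline\Omega$ of a generalized bicharacteristic in $\{p=1\}$, see \cite[\S24.3]{Ho}. We allow contact of infinite order, so several rays may have the same initial point and direction.

\begin{definition}[E.G.C.]
Let $Z_R=\{x\in\overline\Omega:\ |x|\le R,\ a(x)=0\}$. The exterior geometric control condition holds if for every $R$ there is $T_R$ such that $Z_R$ contains no ray of length $T_R$.
\end{definition}

It is enough to check this for one large $R$, since $|x|^2$ is uniformly convex along rays far from the origin.

\begin{definition}
The \emph{order of compatibility} $k(a)$ is the least integer $k\ge1$ such that $P^k(aw)$ does not vanish identically on $\partial\Omega$ for some $w\in\cH^\infty$. Here $P$ acts as a differential operator. If there is no such integer, we put $k(a)=\infty$.
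\end{definition}

Let $n$ be the unit normal to $\partial\Omega$ and $\partial_\nu=bn\cdot\nabla$. For smooth $\varphi$ and $w\in\cH^3$,
\begin{equation}\label{trace}
P(\varphi w)=-2\,\partial_\nu\varphi\,\partial_nw\quad\text{on }\partial\Omega .
\end{equation}
Since $\cH^\infty$ is dense in $\cH^2$, the functions $\partial_nw$, $w\in\cH^\infty$, do not all vanish on a given nonempty open part of $\partial\Omega$. Hence $k(a)=1$ exactly when $\partial_\nu a\not\equiv0$.

We shall use norms of Agmon--H\"ormander type \cite{AH}. Fix a large $R_0$ with $K\cup\supp a\subset\{|x|<R_0\}$, and a smooth real partition of unity $\sum_{j\ge0}\chi_j^2=1$. We take $\chi_0=1$ for $|x|\le R_0$ and $\chi_0=0$ for $|x|\ge2R_0$. For $j\ge1$ we take $\chi_j(x)=\chi(2^{-j}x)$, with $\chi$ supported in $\{R_0/2\le|x|\le2R_0\}$. Set
\[
\|u\|_{X^\sigma}=\sup_{j}2^{-j/2}\|\chi_ju\|_{L^2(0,T;\cH^\sigma)},\qquad
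\|f\|_{Y^\sigma}=\sum_{j}2^{j/2}\|\chi_jf\|_{L^2(0,T;\cH^\sigma)} .
\]
Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{hyp} and the E.G.C. Let $T>0$ and $|\alpha|<2k(a)+1$. Then the solutions of \eqref{eq} satisfy
\begin{equation}\label{E}
\sup_{[0,T]}\|u(t)\|_\alpha+\|u\|_{X^{\alpha+1/2}}\le C\big(\|u_0\|_\alpha+\|f\|_{Y^{\alpha-1/2}}\big).
\end{equation}
Moreover \eqref{akr} holds for all $|\alpha|<2$ and all $s>1/2$.
\end{theorem}

Thus \eqref{E} holds for $|\alpha|<3$ with no condition on $a$ at the boundary, and for $|\alpha|<5$ if $\partial_\nu a=0$. It holds for all real $\alpha$ if $a$ is locally constant near $\partial\Omega$. The next theorem shows that the thresholds are exact.

\begin{theorem}\label{sharp}
Assume \eqref{hyp} and $K\ne\emptyset$, and let $T>0$.
\begin{enumerate}
\item[(i)] For every $a$ and every $s>0$, the estimate \eqref{akr} is false when $|\alpha|\ge2$.
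\item[(ii)] Suppose that $k=k(a)<\infty$ and that
\begin{equation}\label{nd}
a\,P^k(aw)\not\equiv0\ \text{ on }\partial\Omega\quad\text{for some }w\in\cH^\infty .
\end{equation}
Then \eqref{E} is false when $|\alpha|\ge2k+1$.
\end{enumerate}
\end{theorem}

We can also characterize the dampings which produce smoothing.

\begin{theorem}\label{conv}
Assume \eqref{hyp} and let $T>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The estimate \eqref{E} holds for one real $\alpha$.
\item[(b)] It holds for all $|\alpha|<2k(a)+1$.
\item[(H)] For every $R$ there are $C,\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and all $v\in\cH^2$ vanishing for $|x|>R$,
\[
\|v\|\le C\big(\lambda^{-1}\|(P-\lambda^2)v\|+\|av\|\big).
\]
\end{enumerate}
They imply that, for every $R$ and every initial point and direction, at least one ray leaves $Z_R$. If rays are determined by their initial point and direction, and in particular if there is no contact of infinite order, they are equivalent to the E.G.C.
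\end{theorem}

For the last result we suppose that, for some constants $\rho>0$ and $V_\infty$,
\begin{equation}\label{decay}
|\partial^\beta(b-\mathrm{Id})|+\jx^2|\partial^\beta(V-V_\infty)|\le C_\beta\jx^{-\rho-|\beta|}.
\end{equation}
Let $m_s$ be a smooth positive function equal to $1$ for $|x|\le R_0$ and to $|x|^{-s}$ for large $|x|$.

\begin{theorem}\label{global}
Assume \eqref{hyp}, \eqref{decay}, and the E.G.C. or just (H). Let $\Omega$ be connected and $a\not\equiv0$. Suppose either that $d\ge3$ and $s\ge1$, or that $d=2$, $s>1$ and $b=\mathrm{Id}$ outside a compact set. Then for $|\alpha|<2k(a)+1$,
\[
\sup_{[0,T]}\|u(t)\|_\alpha^2+\int_0^T\|m_su\|_{\alpha+1/2}^2\,dt
\le C\Big(\|u_0\|_\alpha^2+\int_0^T\|m_s^{-1}f\|_{\alpha-1/2}^2\,dt\Big),
\]
with $C$ independent of $T$. For $|\alpha|<2$, the constant in \eqref{akr} is also independent of $T$.
\end{theorem}

\begin{remarks}\leavevmode
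\begin{enumerate}
\item The estimate \eqref{E} is the endpoint substitute for \eqref{akr} with $s=1/2$. The latter is known to fail, by a logarithm of the frequency, already for the free equation.

\item Condition \eqref{nd} holds with $k=1$ if $a\,\partial_\nu a\not\equiv0$ on $\partial\Omega$. The range of \eqref{E} is then exactly $|\alpha|<3$. If $a=1+\operatorname{dist}(x,\partial\Omega)^{2k-1}$ near $\partial\Omega$, then $k(a)=k$ and \eqref{nd} holds. So every odd integer $\ge3$ occurs as an exact threshold.

\item The damping $a(-\Delta_D)^{1/2}a$ of \cite{AL} differs from $a(1-\Delta_D)^{1/2}a$ by an operator which is bounded on $\cH^{\alpha-1/2}$ for $0\le\alpha<2k(a)+1$. Treating the difference as a source on short time intervals, one gets \eqref{E} for that damping too, in this range.

\item Theorem \ref{global} needs no assumption on eigenvalues or threshold resonances of $P$.

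\item Two points are not settled here. First, \eqref{nd} can fail, but only if $a$ vanishes to finite order on an open part of $\partial\Omega$. In that case we do not determine the threshold of \eqref{E}. Second, when rays branch we do not know whether (H) implies the E.G.C. This is a case of the corresponding question for waves, which is stated as open in \cite{BDL}.
\end{enumerate}
\end{remarks}

Section \ref{proofs} contains the proofs of the four theorems. The properties of the spaces $\cH^\sigma$ which they use are collected in Appendix \ref{app}.

\section{Proofs}\label{proofs}

The plan is as follows. For $\alpha=0$ we estimate the resolvent, and we treat the damping as a source controlled by the energy identity. Far from the obstacle we use a positive commutator which does not see trapped rays. Near the obstacle we use the observability of waves. To change $\alpha$ we apply the damped operator itself to the equation. Unlike a power of $\Lambda$, it commutes with the evolution, and this is why we reach the exact range. The obstruction beyond that range is a boundary trace.

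We write $\langle u,v\rangle=\int u\bar v$ and $(u,v)=\int uv$. The sign $\lesssim$ denotes an inequality up to a constant.

\subsection{The damped operator}

Put $W=a\Lambda a$, $A=P-iW$ and $k=k(a)$. By Lemma \ref{mult}, $W$ maps $\cH^{\sigma+1}$ to $\cH^\sigma$ for $-1\le\sigma<2k-1/2$. It is nonnegative and has $P$-bound zero. Therefore $A$, with domain $\cH^2$, generates a contraction semigroup $U(t)=e^{-itA}$. The solution of \eqref{eq} is
\[
u(t)=U(t)u_0+Gf(t),\qquad Gf(t)=i\int_0^tU(t-t')f(t')\,dt' .
\]
For regular data it belongs to $C^1([0,T];L^2)\cap C([0,T];\cH^2)$. We have
\begin{equation}\label{iso}
A:\cH^{\sigma+2}\to\cH^\sigma\ \text{ is an isomorphism for }-1\le\sigma<2k-1/2 .
\end{equation}
For $\sigma=-1$ this is the Lax--Milgram lemma, since $\re\langle Au,u\rangle=\|u\|_1^2$. The other cases follow from $Pu=Au+iWu$, which improves the regularity of $u$ by one unit at a time until $\cH^{\sigma+2}$ is reached.

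Since each $\chi_j$ is constant on $\supp a$,
\begin{equation}\label{comm}
A\chi_j=\chi_jA+[P,\chi_j].
\end{equation}

The operators $P$ and $W$ are real and symmetric, so $(Au,v)=(u,Av)$. Let $u,v$ solve \eqref{eq} with data $(u_0,f)$ and $(v_0,g)$. Differentiating $(u(t),v(t_1-t))$ in $t$ gives, for $0<t_1\le T$,
\begin{equation}\label{dual}
(u(t_1),v_0)+i\int_0^{t_1}(u(t),g(t_1-t))\,dt=(u_0,v(t_1))+i\int_0^{t_1}(f(t),v(t_1-t))\,dt .
\end{equation}
The norms $X^\sigma$ and $Y^{-\sigma}$ are in duality. Indeed $|\int(u,g)\,dt|\le\|u\|_{X^\sigma}\|g\|_{Y^{-\sigma}}$, because $\sum\chi_j^2=1$. Conversely, testing with functions $\chi_j\tilde g$ bounds $\|u\|_{X^\sigma}$ by a constant times the supremum of $|\int(u,g)\,dt|$ over regular $g$ with $\|g\|_{Y^{-\sigma}}\le1$.

We shall also use the stationary norms
\[
\|u\|_\cX=\sup_j2^{-j/2}\|\chi_ju\|_{1/2},\qquad\|f\|_\cY=\sum_j2^{j/2}\|\chi_jf\|_{-1/2}.
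\]
If $u\in\cH^2$, $\im z>0$ and $f=(A-z)u$, then
\begin{equation}\label{energy}
\im z\,\|u\|^2+\|au\|_{1/2}^2=-\im\langle f,u\rangle\le\|f\|_\cY\|u\|_\cX .
\end{equation}

\subsection{The estimate near the obstacle}

Let $M\subset\R^d$ be the closure of a smooth bounded domain, $L=-\dv(b\nabla)$ with Dirichlet conditions on $\partial M$, and $O\subset M$ relatively open. Waves are \emph{observable from $O$} if, for some $T'$, all finite energy solutions of $\partial_t^2y+Ly=0$ satisfy
\[
\|\nabla y(0)\|_{L^2(M)}^2+\|\partial_ty(0)\|^2_{L^2(M)}\lesssim\int_0^{T'}\|\partial_ty\|_{L^2(O)}^2\,dt .
\]
We use three known facts.

\begin{enumerate}
\item[(F1)] (Burq, Dehman and Le Rousseau \cite[Theorems 1.7 and 1.10]{BDL}, extending Bardos, Lebeau and Rauch \cite{BLR}.) If all rays of $M$ of some fixed length meet $O$, then waves are observable from $O$. Conversely, if they are observable from $O$ and $O'$ is a neighborhood of $\overline O$, then for every initial point and direction at least one ray meets $O'$. No hypothesis on the order of contact is needed.

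\item[(F2)] (\cite{Liu}; see also \cite{BZ,Mi}.) Waves are observable from $O$ if and only if
\begin{equation}\label{hautus}
\|v\|_{L^2(M)}\lesssim\lambda^{-1}\|(L-\lambda^2)v\|_{L^2(M)}+\|v\|_{L^2(O)}
\end{equation}
for all $\lambda>0$ and $v\in D(L)$.

\item[(F3)] (\cite[\S24.3]{Ho}.) A sequence of rays of fixed length in a compact set has a subsequence which converges uniformly to a ray.
\end{enumerate}

In (F2) it suffices to have \eqref{hautus} for large $\lambda$. This forces $O\neq\emptyset$, and bounded $\lambda$ are then covered by compactness and unique continuation for eigenfunctions.

\begin{proposition}\label{geom}
The E.G.C. implies (H). Conversely, (H) implies that for every $R$ and every initial point and direction at least one ray leaves $Z_R$.
\end{proposition}

\begin{proof}
We may take $R\ge R_0$. Put
\[
M=\overline\Omega\cap\{|x|\le R+4\},\qquad O_\delta=\{x\in M:\ |a(x)|>\delta\ \text{ or }\ |x|>R+1\}.
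\]
If $M$ is not connected we argue on each component.

Assume the E.G.C. A ray of $M$ avoiding $O_0$ is a ray of $\Omega$ contained in $Z_{R+1}$. Hence all rays of $M$ of length $T_{R+1}$ meet $O_0$. By (F3) they all meet $O_\delta$ for some $\delta>0$. Then (F1) and (F2) give \eqref{hautus} with $O=O_\delta$. If $v$ vanishes for $|x|>R$, then $\|v\|_{L^2(O_\delta)}\le\delta^{-1}\|av\|$. The term $\lambda^{-1}\|Vv\|$ is absorbed for large $\lambda$, and (H) follows.

Assume (H). Let $v\in D(L)$ and $F=(L-\lambda^2)v$. Take a cutoff $\varphi$ equal to $1$ for $|x|\le R+2$ and to $0$ for $|x|\ge R+3$. For $\lambda\ge1$, Caccioppoli's inequality gives
\[
\|[P,\varphi]v\|\lesssim\lambda\|v\|_{L^2(|x|>R+1)}+\lambda^{-1}\|F\|.
\]
Applying (H) to $\varphi v$, we find for large $\lambda$
\[
\|v\|\lesssim\lambda^{-1}\|F\|+\|av\|+\|v\|_{L^2(|x|>R+1)} .
\]
Since $\|av\|\le\delta\|v\|+C\|v\|_{L^2(O_\delta)}$, we obtain \eqref{hautus} with $O=O_\delta$ for small $\delta$. The set $M\setminus Z_R$ is a neighborhood of $\overline{O_\delta}$, so (F2) and (F1) finish the proof.
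\end{proof}

We need (H) in a form with source in $\cH^{-1/2}$.

\begin{lemma}\label{inner}
Assume (H) and fix $R$. Uniformly for $\tau\in\R$ and $v\in\cH^2$ vanishing for $|x|>R$,
\[
\|v\|_{1/2}\lesssim\|(P-\tau)v\|_{-1/2}+\|av\|_{1/2}+\|v\| .
\]
\end{lemma}

\begin{proof}
For $\tau$ bounded above this follows from the spectral theorem. Let $\tau=\lambda^2$ be large and $F=(P-\tau)v$. Put $\Pi=1_{[\tau/2,2\tau]}(P)$ and $v'=(1-\Pi)v$. The spectral theorem gives
\[
\|v'\|_\sigma\lesssim\lambda^{\sigma-3/2}\|F\|_{-1/2}\quad(0\le\sigma\le1),\qquad\|\Pi F\|\lesssim\lambda^{1/2}\|F\|_{-1/2}.
\]
Let $\varphi\in C_0^\infty(\R^d)$ equal $1$ near $K\cup\{|x|\le R\}$. Then $[P,\varphi]v=0$, so
\[
\varphi\Pi v=v-\varphi v',\qquad(P-\tau)\varphi\Pi v=\varphi\Pi F-[P,\varphi]v' .
\]
By (H) applied to $\varphi\Pi v$ we get $\|v\|\lesssim\lambda^{-1/2}\|F\|_{-1/2}+\|av\|$. Hence
\[
\|v\|_{1/2}\lesssim\|v'\|_{1/2}+\lambda^{1/2}\|v\|\lesssim\|F\|_{-1/2}+\lambda^{1/2}\|av\| .
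\]
Finally, the spectral theorem and Lemma \ref{mult}(b) give
\[
\lambda^{1/2}\|av\|\lesssim\|av\|_{1/2}+\lambda^{-1}\|(P-\tau)av\|_{-1/2}
\lesssim\|av\|_{1/2}+\lambda^{-1}\big(\|F\|_{-1/2}+\|v\|_{1/2}\big).
\]
The last term is absorbed for large $\lambda$.
\end{proof}

\subsection{The estimate far from the obstacle}

This step uses no geometric hypothesis. The escape function is a variant of Doi's \cite{D2}. The idea of letting the multiplier vanish on a large ball, so that trapping is not seen, appears for instance in \cite{MMT}.

We treat two cases together.
\begin{itemize}
\item In the \emph{general case}, put $N(u)=\|u\|$ and $\nu_j=2^j$.
\item In the \emph{decaying case}, where \eqref{decay} holds with $0<\rho\le1$, put $N(u)=\sup_j2^{-j/2}\|\chi_ju\|$ and $\nu_j=1$.
\end{itemize}
In both cases $V\lesssim\nu_j^2$ for $|x|\le 2^{j+2}R_0$, and
\begin{equation}\label{N}
\|\jx^{-1}u\|+\sup_j(2^{-j}\nu_j)^{1/2}\|\chi_ju\|\lesssim N(u).
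\end{equation}
In the decaying case we also have $\|\jx^{-(1+\rho)/2}u\|\lesssim N(u)$.

\begin{lemma}\label{outer}
Let $R_0$ be large enough. Uniformly for $j\ge4$, $\im z>0$, $u\in\cH^2$ and $f=(A-z)u$,
\[
2^{-j}\|\chi_ju\|_{1/2}^2\lesssim\|f\|_\cY\big(\|u\|_\cX+N(u)\big)+N(u)^2 .
\]
\end{lemma}

\begin{proof}
We use the Weyl calculus on $\R^d$ for the metric $dx^2/\jx^2+d\xi^2/\jxi^2$ \cite[Chapter 18]{Ho}. We write $S(m)$ for the symbols of weight $m$. All symbol bounds below are uniform in $j$.

\emph{The escape function.} Let $\theta(x,\xi)=x\cdot b\xi/(|x||b\xi|)$. We have $H_px=2b\xi$ and, by \eqref{hyp}, $H_p(b\xi)=o(|\xi|^2/|x|)$ as $|x|\to\infty$. Hence
\[
H_p|x|=2|b\xi|\theta,\qquad H_p\theta=\frac{2|b\xi|}{|x|}\big(1-\theta^2+o(1)\big).
\]
We choose $R_0$ so that $H_p\theta\ge|b\xi|/|x|$ when $|x|\ge R_0$ and $|\theta|\le1/2$.

Let $\gamma$ be smooth, odd and nondecreasing, with $\gamma(\theta)=\theta$ near $0$ and $\gamma$ constant for $\theta\ge1/2$. Then $\theta\gamma\ge0$ and $\theta\gamma+\gamma'\ge c>0$. Let $h$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[4,\infty)$, with $h'>0$ in between. Put $h_j(x)=h(2^{-j}|x|/R_0)$. For $|\xi|\ge1$,
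\begin{equation}\label{esc}
H_p(h_j\gamma(\theta))\ge|b\xi|\Big(2\theta\gamma(\theta)\,\partial_{|x|}h_j+\gamma'(\theta)\frac{h_j}{|x|}\Big)\ge c\,2^{-j}\chi_j^2\jxi .
\end{equation}
Let $\kappa_0$ be smooth with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\kappa=\kappa_0(|\xi|/\jx)$ in the general case and $\kappa=\kappa_0(|\xi|)$ in the decaying case. Define
\[
q=h_j\gamma(\theta)\kappa\in S(1),\qquad Q=q^w,\qquad\eta=1-\chi_0^2,\qquad y=\eta u .
\]
We regard $y$ as a function on $\R^d$. By Lemma \ref{descr}, $y\in H^2$ and $Vy\in L^2$, which justifies the computations below.

\emph{Lower bound for the commutator.} By \eqref{esc},
\[
H_{p+V}q=c\,2^{-j}\chi_j^2\jxi+e+r_1-r_2,
\]
where $0\le e\in S(\jxi\jx^{-1})$ and
\[
r_1=h_j\gamma(\theta)H_p\kappa+H_Vq,\qquad r_2=c\,2^{-j}\chi_j^2\jxi(1-\kappa).
\]

In the general case, $|\xi|\le2\jx$ on the supports of $1-\kappa$ and $H_p\kappa$, while $|\xi|\ge\jx$ on the support of $q$. Therefore $r_1,r_2\in S(1)$. The symbol of $i[P,Q]-(H_{p+V}q)^w$ is also in $S(1)$.

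In the decaying case, this last symbol is in $S(\jx^{-2})$, and $r_1\in S(\jx^{-1-\rho})$. Modulo $S(\jx^{-2})$, $r_2$ is the symbol of $2^{-j}\chi_j\psi(D)\chi_j$ for a fixed $\psi\in C_0^\infty$.

In both cases these terms contribute $O(N(u)^2)$ to $\langle i[P,Q]y,y\rangle$. Next, the sharp G\aa rding inequality for $\jx^2e\in S(\jx\jxi)$, applied to the function $\jx^{-1}y$, gives $\langle e^wy,y\rangle\ge-C\|\jx^{-1}y\|^2$. Finally, $2^{-j}\chi_j^2\jxi$ is the symbol of $2^{-j}\chi_j\langle D\rangle\chi_j$ modulo $S(\jx^{-2})$. Using Lemma \ref{half}(b) and \eqref{N}, we obtain
\begin{equation}\label{lower}
c'2^{-j}\|\chi_ju\|_{1/2}^2\le\langle i[P,Q]y,y\rangle+CN(u)^2 .
\end{equation}

\emph{Upper bound for the commutator.} Since $\eta a=0$, we have $(P-z)y=\eta f+[P,\eta]u$. Thus
\[
\tfrac12\langle i[P,Q]y,y\rangle=\im\langle Py,Qy\rangle
=\im z\,\langle y,Qy\rangle+\im\langle[P,\eta]u,Qy\rangle+\im\langle f,\eta Qy\rangle .
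\]
The first term is $O(\|f\|_\cY\|u\|_\cX)$ by \eqref{energy}.

The coefficients of $[P,\eta]$ are supported in $\{|x|\le2R_0\}$, and $q$ is supported in $\{|x|\ge4R_0\}$. So the symbol of $[P,\eta]Q$ is rapidly decreasing, and the second term is $O(N(u)^2)$.

For the third term, write $\chi_lQy=Q\chi_ly+[\chi_l,Q]y$. The commutator has its symbol in $S(\jx^{-1}\jxi^{-1})$, uniformly in $l$ and $j$. Hence $\|[\chi_l,Q]y\|_{H^1}\lesssim\|\jx^{-1}u\|$. As $Q$ is bounded on $L^2$ and on $H^{1/2}$, Lemma \ref{half}(b) and \eqref{N} give $\|\eta Qy\|_\cX\lesssim\|u\|_\cX+N(u)$. Together with \eqref{lower}, this proves the lemma.
\end{proof}

\subsection{The resolvent estimate and the case $\alpha=0$}\label{zero}

\begin{proposition}\label{apriori}
Assume (H). In both cases above, uniformly for $0<\im z\le1$, $u\in\cH^2$ and $f=(A-z)u$,
\[
\|u\|_\cX\lesssim\|f\|_\cY+N(u).
\]
\end{proposition}

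\begin{proof}
Put $E^2=\|f\|_\cY\|u\|_\cX+\|f\|_\cY^2+N(u)^2$. By \eqref{energy} and Lemma \ref{outer},
\[
\|au\|_{1/2}+\sup_{j\ge4}2^{-j/2}\|\chi_ju\|_{1/2}\lesssim E .
\]
Let $\varphi=\sum_{j\le4}\chi_j^2$. Since $\chi_4^2+\chi_5^2=1$ on the annulus carrying $\nabla\varphi$,
\[
(P-\re z)\varphi u=\varphi f+iWu+i(\im z)\varphi u+[P,\varphi](\chi_4^2+\chi_5^2)u .
\]
We have $\|Wu\|_{-1/2}\lesssim\|au\|_{1/2}$. So each term on the right is $O(E)$ in $\cH^{-1/2}$, and Lemma \ref{inner} gives $\|\varphi u\|_{1/2}\lesssim E$. As $\varphi=1$ on $\supp\chi_j$ for $j\le3$, we get $\|u\|_\cX\lesssim E$. The norm $\|u\|_\cX$ is finite and can be absorbed.
\end{proof}

We deduce \eqref{E} for $\alpha=0$. Take the general case and $\im z=1$. Then $N(u)^2\le\|f\|_\cY\|u\|_\cX$ by \eqref{energy}, so $\|u\|_\cX\lesssim\|f\|_\cY$. Therefore
\[
\|\chi_j(A-\tau-i)^{-1}\chi_l\|_{\cH^{-1/2}\to\cH^{1/2}}\lesssim2^{(j+l)/2},\qquad\tau\in\R .
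\]
Extend a regular source $f$ by zero for $t>T$. The transform $\int_0^\infty e^{itz}(\cdot)\,dt$ turns $G$ into $(A-z)^{-1}$. Plancherel's theorem on the line $\im z=1$ gives
\[
\|\chi_jG\chi_l^2f\|_{L^2(0,T;\cH^{1/2})}\lesssim e^T2^{(j+l)/2}\|\chi_lf\|_{L^2(0,T;\cH^{-1/2})}.
\]
Summing over $l$, we obtain $\|Gf\|_{X^{1/2}}\le C_T\|f\|_{Y^{-1/2}}$.

The energy identity now takes the place of the $TT^*$ argument, which is not available as $A$ is not self-adjoint. (Compare the dissipative version of Kato's theory used in \cite{KR}.) It gives
\[
\sup_{[0,T]}\|Gf(t)\|^2\le2\int_0^T|\langle f,Gf\rangle|\,dt\le2C_T\|f\|_{Y^{-1/2}}^2 .
\]
By \eqref{dual} with $f=0$ and $v_0=0$, this implies $\|U(\cdot)u_0\|_{X^{1/2}}\lesssim C_T^{1/2}\|u_0\|$. Since $U(t)$ is a contraction, (H) implies \eqref{E} for $\alpha=0$.

\subsection{The other exponents and proof of Theorems \ref{main} and \ref{conv}}

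\begin{proposition}\label{shift}
The set $I$ of exponents $\alpha$ for which \eqref{E} holds is a symmetric interval, possibly empty. If $\beta\in I$ and $0\le\beta<2k-1$, then $\beta+2\in I$.
\end{proposition}

\begin{proof}
Let $\alpha\in I$. Applying \eqref{E} to $v$, we bound the right side of \eqref{dual} by
\[
C\big(\|u_0\|_{-\alpha}+\|f\|_{Y^{-\alpha-1/2}}\big)\big(\|v_0\|_\alpha+\|g\|_{Y^{\alpha-1/2}}\big).
\]
By duality, $-\alpha\in I$.

Next, \eqref{E} is equivalent to the boundedness, uniformly in $t,j,l$, of the maps
\[
(u_0,g)\longmapsto(u(t),2^{-j/2}\chi_ju),\qquad u=U(\cdot)u_0+2^{-l/2}G\chi_lg,
\]
from $\cH^\alpha\times L^2(0,T;\cH^{\alpha-1/2})$ to $\cH^\alpha\times L^2(0,T;\cH^{\alpha+1/2})$. By interpolation in these Hilbert scales, $I$ is an interval.

Now let $\beta\in I$ with $0\le\beta<2k-1$. From \eqref{iso}, \eqref{comm} and Lemma \ref{mult}(a),
\begin{equation}\label{ell}
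\|Af\|_{Y^{\beta-1/2}}\lesssim\|f\|_{Y^{\beta+3/2}},\qquad
\|u\|_{X^{\beta+5/2}}\lesssim\|Au\|_{X^{\beta+1/2}}+\|u\|_{X^{\beta+3/2}} .
\end{equation}
If $u$ has regular data $(u_0,f)$, then $Au=U(\cdot)Au_0+GAf$. Here $Au_0\in\cH^\beta$, and $Af\in C^\infty([0,T];\cH^\beta)$ has bounded support. By approximation, \eqref{E} with exponent $\beta$ applies to $Au$. With \eqref{iso} and \eqref{ell} it gives
\[
\sup_{[0,T]}\|u(t)\|_{\beta+2}+\|Au\|_{X^{\beta+1/2}}\lesssim\|u_0\|_{\beta+2}+\|f\|_{Y^{\beta+3/2}} .
\]
In particular $\|u\|_{X^{\beta+3/2}}$ is finite, and so is $\|u\|_{X^{\beta+5/2}}$ by \eqref{ell}. Insert in \eqref{ell} the inequality
\[
\|u\|_{X^{\beta+3/2}}\le\varepsilon\|u\|_{X^{\beta+5/2}}+\varepsilon^{-1}\|u\|_{X^{\beta+1/2}} .
\]
The first term is absorbed for small $\varepsilon$. The second is bounded by \eqref{E} with exponent $\beta$. Hence $\beta+2\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
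By Proposition \ref{geom}, (H) holds. By Section \ref{zero}, $0\in I$. Proposition \ref{shift} gives $2\in I$, hence $[-2,2]\subset I$. Repeated use of it then gives $(-2k-1,2k+1)\subset I$.

For $|\sigma|<5/2$, Lemma \ref{mult} shows that multiplication by $\jx^{-s}\chi_j$ has norm $O(2^{-js})$ on $\cH^\sigma$. Write $\jx^{-s}u=\sum_j(\jx^{-s}\chi_j)\chi_ju$ and $\chi_jf=(\jx^{-s}\chi_j)\jx^sf$. For $s>1/2$ we get
\begin{equation}\label{weights}
\|\jx^{-s}u\|_{L^2(0,T;\cH^\sigma)}\lesssim\|u\|_{X^\sigma},\qquad
\|f\|_{Y^\sigma}\lesssim\|\jx^sf\|_{L^2(0,T;\cH^\sigma)} .
\end{equation}
When $|\alpha|<2$ we may take $\sigma=\alpha\pm1/2$, and \eqref{akr} follows from \eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
We have just seen that (H) implies (b), and (b) implies (a).

Assume (a). By Proposition \ref{shift}, $0\in I$. Let $v\in\cH^2$ vanish for $|x|>R$, let $\lambda\ge1$ and put $F=(P-\lambda^2)v$. Then
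\[
e^{-it\lambda^2}v=U(t)v+i\int_0^te^{-it'\lambda^2}U(t-t')(F-iWv)\,dt' .
\]
Let $1\le\ell\le\lambda T$. We apply \eqref{E} with $\alpha=0$ and zero source, and Minkowski's inequality on $(0,\ell/\lambda)$. This gives
\[
(\ell/\lambda)^{1/2}\|v\|_{1/2}\lesssim\|v\|+(\ell/\lambda)\big(\|F\|+\|Wv\|\big),
\]
with a constant independent of $\ell$ and $\lambda$.

By the spectral theorem, $\lambda^{1/2}\|v\|\lesssim\|v\|_{1/2}+\lambda^{-3/2}\|F\|$. Also $\|y\|_1\lesssim\lambda\|y\|+\lambda^{-1}\|(P-\lambda^2)y\|$ for $y\in\cH^2$. Applying this to $y=av$ and then to $y=v$, we find
\[
\|Wv\|\lesssim\|av\|_1\lesssim\lambda\|av\|+\|v\|+\lambda^{-1}\|F\| .
\]
Altogether,
\[
\ell^{1/2}\|v\|\lesssim\|v\|+\ell\big(\lambda^{-1}\|F\|+\|av\|+\lambda^{-1}\|v\|\big).
\]
We fix $\ell$ large and then take $\lambda$ large. This proves (H).

The assertion on rays is Proposition \ref{geom}. If the E.G.C. fails, then (F3) and a diagonal argument give a ray which stays in some $Z_R$ for all positive times. When rays are unique, this contradicts that assertion. Rays are unique when there is no contact of infinite order \cite[\S24.3]{Ho}.
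\end{proof}

\subsection{Failure beyond the thresholds: proof of Theorem \ref{sharp}}

For $\phi\in C_0^\infty(0,T)$ put $U_\phi=\int\phi(t)U(t)\,dt$. Let $\mathcal D$ be the set of all functions $U_\phi u_0$ with $u_0\in C_0^\infty(\Omega)$ and $\phi\in C_0^\infty(0,T)$.

\begin{lemma}\label{dense}
We have $A\mathcal D\subset\mathcal D$. For every integer $m$ with $1\le m\le k$, the set $\mathcal D$ is a dense subset of $\cH^{2m+1}$.
\end{lemma}

\begin{proof}
We have $AU_\phi=U_{-i\phi'}$. This proves the first claim, and shows that $U_\phi$ is bounded from $L^2$ to $D(A^{m+1})$. So the closure of $\mathcal D$ in $D(A^{m+1})$ contains $U_\phi L^2$ for all $\phi$. Letting $\phi$ approach the Dirac mass at $0$, we see that $\mathcal D$ is dense in $D(A^{m+1})$.

By \eqref{iso}, $D(A^m)=\cH^{2m}$. Hence $D(A^{m+1})=A^{-1}\cH^{2m}$ embeds continuously and densely in $A^{-1}\cH^{2m-1}=\cH^{2m+1}$.
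\end{proof}

\begin{proof}[Proof of (i)]
We claim that
\begin{equation}\label{bad}
\jx^{-s}U(\cdot)v_0\notin L^2(0,T;\cH^{5/2})\quad\text{for some }v_0\in C_0^\infty(\Omega).
\end{equation}
Otherwise $P(\jx^{-s}w)\in\cH^{1/2}$ for all $w\in\mathcal D$. This function also lies in $H^1(\Omega)$, because $w\in\cH^3$. By Lemma \ref{half}(a) its trace vanishes. By \eqref{trace} and Lemma \ref{dense}, $\partial_\nu\jx^{-s}\,\partial_nw=0$ on $\partial\Omega$ for all $w\in\cH^3$. Hence $\partial_\nu\jx^{-s}\equiv0$ on $\partial\Omega$.

But at a point of $K$ farthest from the origin, $\nabla\jx^{-s}$ is a nonzero multiple of $n$, and $bn\cdot n>0$. This contradiction proves \eqref{bad}, which excludes $\alpha\ge2$.

Suppose that \eqref{akr} holds for some $\alpha\le-2$. Take $v_0$ as in \eqref{bad} and use \eqref{dual} with $u_0=0$ and $g=0$. For $f\in C_0^\infty((0,T)\times\Omega)$,
\[
\Big|\int_0^T(f(t),U(T-t)v_0)\,dt\Big|=|(Gf(T),v_0)|\lesssim\|\jx^sf\|_{L^2(0,T;\cH^{\alpha-1/2})}\|v_0\|_{-\alpha}.
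\]
The functions $\jx^sf$ are dense in $L^2((0,T)\times\Omega)$. Hence $\jx^{-s}U(\cdot)v_0\in L^2(0,T;\cH^{1/2-\alpha})$, contrary to \eqref{bad}.
\end{proof}

\begin{proof}[Proof of (ii)]
Since $I$ is symmetric, it suffices to find $u_0\in C_0^\infty(\Omega)$ such that $\chi_0U(\cdot)u_0\notin L^2(0,T;\cH^{2k+3/2})$. Suppose there is none.

Let $w\in\mathcal D$. Then $\chi_0w\in\cH^{2k+3/2}$, while $w$ and $Aw$ lie in $\cH^{2k+1}$. Therefore
\[
iWw=P\chi_0w-[P,\chi_0]w-\chi_0Aw\in\cH^{2k-1/2}.
\]
By \eqref{nd} there are $w_*\in\cH^\infty$ and $x_0\in\partial\Omega$ with $a(x_0)\ne0$ and $P^k(aw_*)(x_0)\ne0$. Choose a real $\Phi\in C_0^\infty(\R\setminus\{0\})$ with $\Phi(r)=1/r$ near $a(x_0)$. Write
\[
\Lambda(aw)=g_1+g_2,\qquad g_1=\Phi(a)Ww .
\]
By Lemma \ref{mult}(b) and (c), $g_1\in\cH^{2k-1/2}$. Thus $P^k\Lambda^{-1}g_1\in\cH^{1/2}$. The function $g_2\in L^2$ vanishes in a neighborhood $\mathcal O$ of $x_0$ which does not depend on $w$.

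To handle $g_2$ we use the formula
\[
\Lambda^{-1}g_2=\frac1\pi\int_0^\infty r^{-1/2}y_r\,dr,\qquad y_r=(P+r)^{-1}g_2 .
\]
We have $(P+r)y_r=0$ in $\mathcal O\cap\Omega$. For real $\psi\in C_0^\infty(\mathcal O)$, multiplying by $\psi^2\bar y_r$ and integrating gives
\[
\|\psi y_r\|_1^2+r\|\psi y_r\|^2=\int_\Omega p(x,\nabla\psi)|y_r|^2\,dx .
\]
Iterating with nested cutoffs, we get $\|\psi y_r\|_1\le C_J(1+r)^{-J}$ for all $J$. Since $P^ky_r=(-r)^ky_r$ in $\mathcal O\cap\Omega$,
\[
\psi P^k\Lambda^{-1}g_2=\frac1\pi\int_0^\infty r^{-1/2}(-r)^k\psi y_r\,dr\in\cH^1 .
\]

Fix such a $\psi$ with $\psi(x_0)=1$. We have shown that $\psi P^k(aw)\in\cH^{1/2}$. This function is also in $H^1(\Omega)$, so its trace vanishes by Lemma \ref{half}(a). The map $w\mapsto\psi P^k(aw)|_{\partial\Omega}$ is continuous from $\cH^{2k+1}$ to $L^2(\partial\Omega)$ and vanishes on $\mathcal D$. By Lemma \ref{dense} it vanishes at $w_*$, a contradiction.
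\end{proof}

\subsection{Estimates global in time: proof of Theorem \ref{global}}

By Lemma \ref{mult}(a), the estimate for one $s$ implies it for all larger $s$. So we may assume $\rho\le1$, with $s=1$ if $d\ge3$ and $1<s<1+\rho/2$ if $d=2$. Write $m=m_s$. The main point is to show that
\begin{equation}\label{res}
\sup_{0<\im z\le1}\|m(A-z)^{-1}m\|_{\cH^{-1/2}\to\cH^{1/2}}<\infty .
\end{equation}

\emph{Large $z$.} We use the decaying case of Proposition \ref{apriori}. If $f=(A-z)u$, then \eqref{comm} gives $z\chi_ju=A\chi_ju-[P,\chi_j]u-\chi_jf$. Hence
\[
|z|\,\|\chi_ju\|_{-3/2}\lesssim2^{j/2}(\|u\|_\cX+\|f\|_\cY).
\]
Interpolating between $\cH^{-3/2}$ and $\cH^{1/2}$, we get $N(u)\lesssim|z|^{-1/4}(\|u\|_\cX+\|f\|_\cY)$. So $\|u\|_\cX\lesssim\|f\|_\cY$ for large $|z|$. Arguing as for \eqref{weights}, we obtain \eqref{res} for these $z$.

\emph{An estimate on $\R^d$.} Let $P_0=-\dv(b\nabla)$ on $\R^d$. Uniformly for bounded $\zeta$ with $\im\zeta>0$, and for $y\in H^2(\R^d)$ vanishing on $\{|x|<R_0\}$,
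\begin{equation}\label{lap}
\|\jx^{-s}y\|\lesssim\|\jx^s(P_0-\zeta)y\| .
\end{equation}
For $d\ge3$, the operator $\jx^{-1}(P_0-\zeta)^{-1}\jx^{-1}$ is uniformly bounded on $L^2(\R^d)$ for such $\zeta$. This is \cite[Theorems 1.3 and 1.5]{KR} with zero damping; the low frequency part goes back to Bouclet and Royer \cite{BR}.

For $d=2$, take $R_0$ so large that $b=\mathrm{Id}$ for $|x|\ge R_0$. The kernel of $(-\Delta-\zeta)^{-1}$ is $\frac i4H_0^{(1)}(\sqrt\zeta\,|x-x'|)$. For bounded $\zeta$ it equals
\[
-\frac1{2\pi}\log\sqrt\zeta+O\big(1+\big|\log|x-x'|\big|\big).
\]
Since $s>1$, the remainder multiplied by $\jx^{-s}\langle x'\rangle^{-s}$ is bounded in Hilbert--Schmidt norm. Thus $\|\jx^{-s}(y-c)\|$ is bounded by the right side of \eqref{lap}, for some constant $c$ depending on $y$ and $\zeta$. As $y$ vanishes on a fixed ball, $|c|$ obeys the same bound. This proves \eqref{lap}.

\emph{Bounded $z$.} Let $f=(A-z)u$. Since $m=1$ on $\supp a$, the number $\langle Wu,m^2u\rangle$ is real. Taking the real part of $\langle f,m^2u\rangle$ therefore gives
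\begin{equation}\label{cac}
\|mu\|_1\lesssim\|mf\|_{-1}+\|mu\| .
\end{equation}
We claim that $\|mu\|\lesssim\|m^{-1}f\|$. If not, there are $u_n\in\cH^2$ and $z_n\to z$ with $\im z_n>0$ such that
\[
\|mu_n\|=1,\qquad\|m^{-1}f_n\|\to0,\qquad f_n=(A-z_n)u_n .
\]
By the identity in \eqref{energy}, $\|au_n\|_{1/2}\to0$. So $Wu_n\to0$ in $\cH^{-1/2}$. By \eqref{cac} and the equation, $u_n$ is bounded in $H^2_{\rm loc}(\overline\Omega)$. A subsequence converges in $H^1_{\rm loc}(\overline\Omega)$ to a function $u$ with $au=0$ and $(P-z)u=0$. Since $\Omega$ is connected and $a\not\equiv0$, unique continuation gives $u=0$.

With $\eta=1-\chi_0^2$ we have
\[
(P_0-z_n+V_\infty)\eta u_n=\eta f_n+[P,\eta]u_n-(V-V_\infty)\eta u_n .
\]
Multiplied by $\jx^s$, the right side tends to $0$ in $L^2$. For the last term we use $V-V_\infty=o(\jx^{-2s})$ and the local convergence. By \eqref{lap}, $\|m\eta u_n\|\to0$. Hence $\|mu_n\|\to0$, a contradiction.

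Thus $S=m(A-z)^{-1}m$ is uniformly bounded on $L^2$, and by \eqref{cac} from $L^2$ to $\cH^1$. It equals its transpose, so it is uniformly bounded from $\cH^{-1}$ to $L^2$. Using \eqref{cac} again, it is uniformly bounded from $\cH^{-1}$ to $\cH^1$. This completes the proof of \eqref{res}.

\emph{End of the proof.} Replace the norms $X^\sigma$ and $Y^\sigma$ by $\|mu\|_{L^2(0,T;\cH^\sigma)}$ and $\|m^{-1}f\|_{L^2(0,T;\cH^\sigma)}$. These are Hilbert scales, in duality as before. Plancherel's theorem on the line $\im z=\varepsilon$, with $\varepsilon\to0$, turns \eqref{res} into $\|Gf\|_{X^{1/2}}\lesssim\|f\|_{Y^{-1/2}}$, uniformly in $T$. The end of Section \ref{zero} then gives the case $\alpha=0$.

The inequalities \eqref{ell} hold for the new norms, uniformly in $T$. Indeed
\[
Am^{\pm1}=m^{\pm1}A+\big([P,m^{\pm1}]m^{\mp1}\big)m^{\pm1},
\]
and Lemma \ref{mult}(a) applies to the operator in parentheses. So the proof of Proposition \ref{shift} applies, and none of its steps introduces a dependence on $T$. This gives all $|\alpha|<2k+1$.

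Finally, by Lemma \ref{mult} the functions $(m\jx^s)^{\pm1}$ are multipliers of $\cH^\sigma$ for $|\sigma|<5/2$. This gives the assertion on \eqref{akr}. \qed

\appendix
\section{Appendix}\label{app}

We collect here the properties of the spaces $\cH^\sigma$ used above. They are variants of classical facts \cite{LM}, adapted to an unbounded potential.

\begin{lemma}\label{descr}
For an integer $m\ge0$ put $\mathcal N_m(u)=\sum_{i+|\beta|\le m}\|V^{i/2}\partial^\beta u\|$. Then $\cH^m$ consists of the functions $u$ such that $\mathcal N_m(u)<\infty$ and $P^lu|_{\partial\Omega}=0$ for $2l<m$. On this space $\mathcal N_m$ is an equivalent norm.
\end{lemma}

\begin{proof}
For $m=0,1$ this follows from the definition of $P$. Since $V$ is positive and has bounded second derivatives, $|\nabla V|^2\lesssim V$. Hence $V^{1/2}$ is Lipschitz, and $|\partial^\beta V|\le C_\beta V^{1/2}$ for $\beta\ne0$.

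Take a uniformly smooth partition of unity $(\theta_n)$ subordinate to unit balls with bounded overlap. On the $n$-th ball, $V=V_n+O(V_n^{1/2})$ for a constant $V_n\ge1$. If $u|_{\partial\Omega}=0$, the elliptic estimate with parameter for the Dirichlet problem gives, uniformly in $n$,
\[
\sum_{i\le m+2}V_n^{(m+2-i)/2}\|\theta_nu\|_{H^i}\lesssim\sum_{i\le m}V_n^{(m-i)/2}\|(P-V+V_n)\theta_nu\|_{H^i}.
\]
Now $(P-V+V_n)\theta_nu=\theta_nPu+[P,\theta_n]u+(V_n-V)\theta_nu$. Squaring and summing over $n$, we obtain
\[
\mathcal N_{m+2}(u)\lesssim\mathcal N_m(Pu)+\mathcal N_{m+1}(u).
\]
Conversely $\mathcal N_m(Pu)\lesssim\mathcal N_{m+2}(u)$. As $\cH^{m+2}=\{u\in\cH^1:Pu\in\cH^m\}$, the lemma follows by induction.
\end{proof}

\begin{lemma}\label{mult}\leavevmode
\begin{enumerate}
\item[(a)] A function which is bounded with all its derivatives, and locally constant near $\partial\Omega$, is a multiplier of every $\cH^\sigma$. A first order operator whose coefficients are bounded with all their derivatives, and vanish near $\partial\Omega$, maps $\cH^{\sigma+1}$ to $\cH^\sigma$ for every $\sigma$. The norms are controlled by the suprema of finitely many derivatives.
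\item[(b)] A real $\varphi\in C_0^\infty(\overline\Omega)$ is a multiplier of $\cH^\sigma$ for $|\sigma|<2k(\varphi)+1/2$, and so always for $|\sigma|<5/2$. Moreover $[P,\varphi]$ maps $\cH^{1/2}$ to $\cH^{-1/2}$.
\item[(c)] If $\Phi\in C^\infty(\R)$ is real and $\Phi(0)=0$, then $k(\Phi(\varphi))\ge k(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For integers $\sigma\ge0$ this follows from Lemma \ref{descr}. Duality and interpolation give the other cases.

(b) Let $m$ be an integer with $1\le m\le k(\varphi)$. For $w\in\cH^\infty$, the traces of $P^l(\varphi w)$ vanish for $l<m$. By Lemma \ref{descr} and density, $\varphi$ is a multiplier of $\cH^{2m}$, hence of $\cH^\sigma$ for $0\le\sigma\le2m$.

Let $0<\epsilon<1/2$ and $w\in\cH^{2m+\epsilon}$. Write
\[
P^m(\varphi w)=\varphi P^mw+[P^m,\varphi]w .
\]
The first term is in $\cH^\epsilon$. The second is in $H^1(\Omega)$ and has bounded support. It is therefore in $\cH^\epsilon$, because $[L^2,H_0^1]_\epsilon=H^\epsilon$ on a smooth bounded domain \cite[Chapter 1, \S11]{LM}. Thus $\varphi$ is a multiplier of $\cH^{2m+\epsilon}$. Negative $\sigma$ follow by duality.

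The operator $[P,\varphi]$ maps $\cH^1$ to $L^2$ and is antisymmetric. So it maps $L^2$ to $\cH^{-1}$, and we interpolate.

(c) Let $1\le l<k(\varphi)$, $w\in\cH^\infty$ and $x_1\in\partial\Omega$. The value $P^l(\Phi(\varphi)w)(x_1)$ does not change if we replace $\Phi$ by its Taylor polynomial of degree $2l$ at $\varphi(x_1)$. By (b), a polynomial in $\varphi$ is a multiplier of $\cH^{2l+2}$. So this value is $0$.
\end{proof}

\begin{lemma}\label{half}\leavevmode
\begin{enumerate}
\item[(a)] If $g\in H^1(\Omega)\cap\cH^{1/2}$, then $g|_{\partial\Omega}=0$.
\item[(b)] Suppose that $\nu_j\ge1$ and $V\lesssim\nu_j^2$ for $|x|\le2^{j+2}R_0$. Uniformly in $j$, for $g$ supported in $\{R_0\le|x|\le2^{j+1}R_0\}$,
\[
\|g\|_{H^{1/2}(\R^d)}\lesssim\|g\|_{1/2}\lesssim\|g\|_{H^{1/2}(\R^d)}+\nu_j^{1/2}\|g\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Hardy's inequality $\|\delta^{-1}g\|\lesssim\|g\|_1$ and interpolation give $\|\delta^{-1/2}g\|\lesssim\|g\|_{1/2}$. For $g\in H^1(\Omega)$, the integral of $|g|^2$ over $\{\delta=r\}$ tends to $\|g\|_{L^2(\partial\Omega)}^2$ as $r\to0$. It is integrable against $dr/r$, so the limit is $0$.

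(b) Extension by zero maps $\cH^0$ to $L^2(\R^d)$ and $\cH^1$ to $H^1(\R^d)$. Interpolation gives the first inequality.

For the second, take a cutoff $\psi$ with uniformly bounded gradient, equal to $1$ on the given annulus and vanishing near $K$ and for $|x|\ge2^{j+2}R_0$. For $y\in H^1(\R^d)$ we have $\|\psi y\|_\sigma\lesssim\|(\nu_j^2-\Delta)^{\sigma/2}y\|_{L^2(\R^d)}$ when $\sigma=0$ and $\sigma=1$. Interpolate to $\sigma=1/2$ and take $y=g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander. Asymptotic properties of solutions of differential equations with simple characteristics. J. Analyse Math. \textbf{30} (1976) 1--38.

\bibitem{Al} L. Aloui. Smoothing effect for regularized Schr\"odinger equation on bounded domains. Asymptot. Anal. \textbf{59} (2008) 179--193.

\bibitem{AK} L. Aloui and M. Khenissi. Stabilisation pour l'\'equation des ondes dans un domaine ext\'erieur. Rev. Mat. Iberoamericana \textbf{18} (2002) 1--16.

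\bibitem{AKR} L. Aloui, M. Khenissi and L. Robbiano. The Kato smoothing effect for regularized Schr\"odinger equations in exterior domains. arXiv:1204.1904.

\bibitem{AL} L. Aloui and A. A. Louriemmi. On the regularized nonlinear Schr\"odinger equation outside several convex obstacles. arXiv:2612.47954.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. SIAM J. Control Optim. \textbf{30} (1992) 1024--1065.

\bibitem{BR} J.-M. Bouclet and J. Royer. Sharp low frequency resolvent estimates on asymptotically conical manifolds. Comm. Math. Phys. \textbf{335} (2015) 809--850.

\bibitem{Bu} N. Burq. Smoothing effect for Schr\"odinger boundary value problems. Duke Math. J. \textbf{123} (2004) 403--427.

\bibitem{BDL} N. Burq, B. Dehman and J. Le Rousseau. Measure and continuous vector field at a boundary I: propagation equations and wave observability. arXiv:2407.02255.

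\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov. On nonlinear Schr\"odinger equations in exterior domains. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004) 295--318.

\bibitem{BZ} N. Burq and M. Zworski. Geometric control in the presence of a black box. J. Amer. Math. Soc. \textbf{17} (2004) 443--471.

\bibitem{CS} P. Constantin and J.-C. Saut. Local smoothing properties of dispersive equations. J. Amer. Math. Soc. \textbf{1} (1988) 413--439.

\bibitem{D1} S. Doi. Smoothing effects of Schr\"odinger evolution groups on Riemannian manifolds. Duke Math. J. \textbf{82} (1996) 679--706.

\bibitem{D2} S. Doi. Smoothness of solutions for Schr\"odinger equations with unbounded potentials. Publ. Res. Inst. Math. Sci. \textbf{41} (2005) 175--221.

\bibitem{Ho} L. H\"ormander. The Analysis of Linear Partial Differential Operators III. Springer, 1985.

\bibitem{KR} M. Khenissi and J. Royer. Local energy decay and smoothing effect for the damped Schr\"odinger equation. arXiv:1505.07200.

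\bibitem{LM} J.-L. Lions and E. Magenes. Non-Homogeneous Boundary Value Problems and Applications I. Springer, 1972.

\bibitem{Liu} K. Liu. Locally distributed control and damping for the conservative systems. SIAM J. Control Optim. \textbf{35} (1997) 1574--1590.

\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru. Strichartz estimates and local smoothing estimates for asymptotically flat Schr\"odinger equations. J. Funct. Anal. \textbf{255} (2008) 1497--1553.

\bibitem{Mi} L. Miller. Controllability cost of conservative systems: resolvent condition and transmutation. J. Funct. Anal. \textbf{218} (2005) 425--444.

\bibitem{RZ} L. Robbiano and C. Zuily. The Kato smoothing effect for Schr\"odinger equations with unbounded potentials in exterior domains. Int. Math. Res. Not. (2009) 1636--1698.

\bibitem{Sj} P. Sj\"olin. Regularity of solutions to the Schr\"odinger equation. Duke Math. J. \textbf{55} (1987) 699--715.

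\bibitem{Ve} L. Vega. Schr\"odinger equations: pointwise convergence to the initial data. Proc. Amer. Math. Soc. \textbf{102} (1988) 874--878.

\end{thebibliography}
\end{document}
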